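\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof for the Speed and Threshold of the\\ Biased Perfect Matching Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that, for large even $n$, Maker wins the perfect matching game on $K_n$ in $\frac n2+O\big(\frac{n}{\sqrt{\log n}}\big)$ turns against every bias up to $\frac{n}{\log n}-\frac{14n}{(\log n)^{3/2}}$. This implies a theorem of Brustle, Clusiau, Narayan, Ndiaye, Reed and Seamone.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $n$ be even. In each turn of the perfect matching game with bias $b$, Breaker claims $b$ free edges of $K_n$ and then Maker claims one. Maker's aim is to own a perfect matching, and Breaker's is to stop her.

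Biased games go back to Chv\'atal and Erd\H{o}s~\cite{CE78}, who showed that Breaker can isolate a vertex once $b>(1+\epsilon)\frac{n}{\log n}$. Building on work of Gebauer and Szab\'o~\cite{GS09}, Krivelevich~\cite{Kri11} proved that for $b<(1-\epsilon)\frac{n}{\log n}$ Maker can claim a Hamilton cycle, and with it a perfect matching.

One can also ask how long she needs. For $b=1$ and large $n$ the answer is $\frac n2+1$ turns, by a theorem of Hefetz et al.~\cite{HKS09}. Mikala\v{c}ki and Stojakovi\'c~\cite{MS18} showed that $\frac n2+O(b\log b)$ turns suffice when $2\le b\le\frac{\alpha n}{\log n}$, for a small constant $\alpha$. Brustle et al.~\cite{PM20} reached the threshold. They proved that, for any $f(n)\to\infty$, Maker wins in $\frac n2+o(n)$ turns whenever $b<\frac{n}{\log n}-\frac{f(n)n}{(\log n)^{5/4}}$. We give a simpler proof of their theorem, in the following stronger form.

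\begin{theorem}\label{t:main}
Let $n$ be even and sufficiently large. If $b\le\frac{n}{\log n}-\frac{14n}{(\log n)^{3/2}}$, then Maker can win the perfect matching game with bias $b$ within $\frac n2+\frac{95n}{\sqrt{\log n}}$ turns.
\end{theorem}

This range of biases contains that of~\cite{PM20}, since $f(n)(\log n)^{1/4}\ge14$ for large $n$. A range of the same form appears in the companion paper~\cite{HC20} on Hamilton cycles, where Maker takes about $n$ turns.

Section~\ref{s:sketch} describes the strategy, credits its ingredients, and reduces the theorem to three lemmas. These are proved in Section~\ref{s:details}.

We end the introduction with our notation. Logarithms are natural, $H_j=\sum_{i=1}^j\frac1i$ with $H_0=0$, and
\[
k=\left\lceil \frac{n}{\sqrt{\log n}}\right\rceil .
\]
We write $E_B$ for the current set of Breaker's edges. Essentially as in~\cite{PM20}, a vertex is \emph{troublesome} if it lies in more than $k$ edges of $E_B$. Otherwise it is \emph{quiet}. We only ever consider the first $n$ turns. During these, the degrees in Breaker's graph sum to at most $2bn\le2k^2$, so at most $2k$ vertices become troublesome.

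\section{A Proof Sketch}\label{s:sketch}

Maker keeps a matching $M$ in her graph, and we call the vertices it misses \emph{exposed}. In Stage~1 she enlarges $M$ greedily until $8k$ vertices are exposed. She then puts a token on each of these and splits the tokens into two equal sides. In Stage~2 she links each token to twelve random tokens on the other side, by claiming the edges between the vertices on which they stand. This defines a bipartite graph $L$ on the tokens.

In both stages she interrupts this work whenever an exposed vertex $v$ is troublesome. She \emph{rescues} $v$ by matching it to a quiet vertex $w$, if necessary taking $w$ away from a quiet partner $w'$. In Stage~2 the token on $v$ then moves to $w'$, and it keeps all of its links. Thus a token always stands on a quiet vertex when it makes a random choice, and Breaker has blocked at most a quarter of its options.

The strategy is stated precisely in Section~\ref{s:strategy}. Fix $n$ and $b$ as in Theorem~\ref{t:main}, and fix any deterministic strategy for Breaker. We prove the following.

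\begin{lemma}\label{l:legal}
Maker can always follow her strategy, and it stops within $\frac n2+94k$ turns.
\end{lemma}

\begin{lemma}\label{l:lift}
If $L$ has a perfect matching when the strategy stops, then so does Maker's graph.
\end{lemma}

\begin{lemma}\label{l:hall}
With probability at least $\frac13$, $L$ has a perfect matching when the strategy stops.
\end{lemma}

Together, the lemmas show that no strategy of Breaker is sure to keep Maker from winning within $\frac n2+94k$ turns. The game cut off after that many turns is finite and has perfect information, so Maker has a winning strategy in it. Since $94k\le\frac{95n}{\sqrt{\log n}}$ for large $n$, Theorem~\ref{t:main} follows.

Most of the ingredients are known. The plan of a greedy matching followed by a game on the remaining vertices is in~\cite{MS18} and~\cite{PM20}. The rescue move comes from the first stage of~\cite{PM20}, and that paper also treats an alternating tree as a single vertex, as we do with the path followed by a token. Random choices of edges were used by Krivelevich~\cite{Kri11}, and in~\cite{HC20} they are interleaved with moves at troublesome vertices. Lemma~\ref{l:legal} rests on the averaging argument for the box game~\cite{CE78,GS09}, which we run forwards in time, as is usual for cup games (see~\cite{BFK19}). Lemma~\ref{l:hall} is a crude version of Walkup's calculation for random bipartite graphs~\cite{Wal80}. Hall's theorem is applied to Maker's graph in~\cite{FHK12} and, together with random choices, in~\cite{BFP25}.

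The simplification comes from letting the tokens move during Stage~2. In~\cite{PM20}, Maker prepares for the second stage by growing a tree with many quiet leaves at every exposed vertex. She then plays the Hamilton cycle game on a multigraph whose vertices are these trees, which takes a second potential argument, expansion and connectivity estimates, and P\'osa's lemma. With moving tokens no preparation is needed, one averaging argument covers the whole game, and Hall's theorem finishes the proof.

\section{The Details}\label{s:details}

\subsection{Maker's strategy}\label{s:strategy}

At the start $M$ is empty and there are no tokens. Stage~1 lasts while more than $8k$ vertices are exposed. Each move below leaves the number of exposed vertices unchanged or lowers it by two. As $n$ is even, Stage~1 ends with exactly $8k$ exposed vertices. Maker places tokens $1,\dots,8k$ on them, one on each, and Stage~2 begins. The first $4k$ tokens form the left side of the graph $L$ and the others form its right side. Initially $L$ has no edges.

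A vertex is \emph{locked} if it is troublesome, is matched by $M$ to a troublesome vertex, or carries a token. So at most $2k+2k+8k=12k$ vertices are locked. Let $q(v)$ be the number of \emph{quiet} vertices $u$ with $uv\in E_B$. In each turn Maker uses the first of these rules that applies.

\begin{enumerate}
\item \textbf{If some exposed vertex is troublesome,} she takes such a vertex $v$ with $q(v)$ largest and \emph{rescues} it. That is, she claims an edge $vw\notin E_B$ with $w$ not locked, and adds it to $M$. If $w$ already had a partner $w'$, she deletes $ww'$ from $M$ and moves the token on $v$, if there is one, to $w'$.

\item \textbf{In Stage 1,} she claims an edge outside $E_B$ between two exposed vertices, and adds it to $M$.

\item \textbf{In Stage 2,} let $x$ be the first token that has made fewer than twelve choices, and let $v$ be its vertex. Then $x$ \emph{chooses} a token $y$ on the other side, uniformly at random among those whose vertex $u$ satisfies $uv\notin E_B$. Maker claims $uv$ and adds $xy$ to $L$. She does not change $M$.
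\end{enumerate}

The strategy stops once every token has made twelve choices. Repeated choices are allowed. If Maker already owns the edge she is told to claim, she takes any free edge instead and otherwise follows the rule.

In Stage~2 the tokens always occupy exactly the exposed vertices. Indeed, while this holds, the unlocked vertex $w$ in Rule~1 has a partner $w'$, and $w'$ becomes exposed in place of $v$. In both stages, the definition of a locked vertex gives:
\begin{equation}
\text{an edge is deleted from $M$ only when both of its ends are quiet.}\tag{$*$}\label{e:star}
\end{equation}
A troublesome vertex stays troublesome, so a rescued vertex keeps its partner for the rest of the game. In particular, no vertex is rescued twice.

\subsection{Proof of Lemma \ref{l:legal}}

When Rule~2 or Rule~3 is used, every exposed vertex is quiet. Hence Rule~2 can be carried out, as more than $8k$ vertices are exposed, and in Rule~3 there are at least $4k-k=3k$ tokens to choose from.

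For Rule~1, define the \emph{load} of a vertex $v$ to be $\max\{q(v)-k,\,0\}$ if $v$ is exposed, and $0$ otherwise. Only exposed troublesome vertices can have positive load. By \eqref{e:star}, Maker only exposes quiet vertices, so her moves never raise a load. A new edge of Breaker can only raise the loads of its own ends, each by at most one. Moreover, it raises the load of an end only if afterwards that end is troublesome and the other is quiet. So it raises at most one load.

We claim that at the start of the game and at the end of every turn,
\begin{equation}\label{e:before}
\text{any $j\ge1$ vertices not yet rescued have average load at most } b(H_n-H_j).
\end{equation}
At the start all loads are zero. Suppose \eqref{e:before} holds before Breaker's move. He adds at most $b/j$ to the average load of any $j$ vertices, so after his move
\begin{equation}\label{e:after}
\text{any $j\ge1$ vertices not yet rescued have average load at most } b(H_n-H_{j-1}).
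\end{equation}
If Rule~1 does not apply, then all loads are zero and \eqref{e:before} holds at the end of the turn. Suppose instead that Maker rescues $v$, and let $S$ be a set of $j$ other vertices not yet rescued. Just before her move, $v$ has the largest load of any vertex. So the average load on $S$ is at most that on $S\cup\{v\}$, which is at most $b(H_n-H_j)$ by \eqref{e:after}. Her move raises no load, and the claim follows.

By \eqref{e:after} with $j=1$, a vertex $v$ that Maker has to rescue satisfies $q(v)\le k+bH_n$. Unlocked vertices are quiet, and $H_n\le\log n+1$. Hence the number of vertices $w$ that are locked (as $v$ is) or have $vw\in E_B$ is at most
\[
12k+q(v)\;\le\;13k+b\log n+b\;\le\;n-\frac{n}{\sqrt{\log n}}+\frac{n}{\log n}+13\;<\;n .
\]
So Rule~1 can always be carried out.

Finally, in the first $n$ turns Rule~1 is used at most $2k$ times, Rule~2 at most $\frac n2-4k$ times, and Rule~3 at most $96k$ times. The total, $\frac n2+94k$, is less than $n$, so the strategy stops within that many turns. \qed

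\subsection{Proof of Lemma \ref{l:lift}}

Give each token a \emph{trail}. At the start of Stage~2 this is just the token's vertex. When a rescue moves the token from $v$ to $w'$, we append $w$ and $w'$ to its trail, using Maker's edges $vw$ and $ww'$.

We claim that the trails are always vertex-disjoint paths, and that $M$ contains a perfect matching of the vertices on no trail. This is clear at the start of Stage~2. Every vertex of a trail is locked, because it carries the token, has been rescued, or is the partner of a rescued vertex. So in a rescue $w$ lies on no trail, and by the claim neither does its partner $w'$. Moving this matched pair onto a trail preserves the claim.

Each trail has an odd number of vertices, and its token has only stood on the first, third, fifth, \dots\ of them. A perfect matching of $L$ therefore gives a matching in Maker's graph whose vertex set consists of one odd-numbered vertex from each trail. Deleting that vertex from its trail leaves two paths, each with an even number of vertices (possibly none). These paths have perfect matchings (see Figure~\ref{f:trails}), and $M$ matches the vertices on no trail. Together these edges form a perfect matching in Maker's graph. \qed

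\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.3cm,y=1.1cm,
  stop/.style={circle,draw,fill=black,inner sep=0pt,minimum size=2mm},
  skip/.style={circle,draw,fill=white,inner sep=0pt,minimum size=2mm}]
\foreach \i in {0,2,4,6} \node[stop] (a\i) at (\i,1) {};
\foreach \i in {1,3,5} \node[skip] (a\i) at (\i,1) {};
\foreach \i in {0,2} \node[stop] (b\i) at (\i,0) {};
\node[skip] (b1) at (1,0) {};
\draw (a1)--(a2) (a2)--(a3) (a4)--(a5) (b1)--(b2);
\draw[line width=2pt] (a0)--(a1) (a3)--(a4) (a5)--(a6) (b0)--(b1) (a2)--(b2);
\node at (-1,1) {trail of $x$};
\node at (-1,0) {trail of $y$};
\end{tikzpicture}
\caption{The tokens $x$ and $y$ have moved from left to right along the black vertices. The vertical edge linked them, and it can still be used although $x$ has since moved twice. The bold edges match both trails.}
\label{f:trails}
\end{figure}

\subsection{Proof of Lemma \ref{l:hall}}

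Let $m=4k$ be the size of each side, and suppose that $L$ has no perfect matching. We first show that, for some $1\le s\le\frac m2$, a set $S$ of $s$ tokens on one side has all its neighbours in a set $T$ of $s$ tokens on the other side. By Hall's theorem, some set $A$ of left tokens has fewer than $|A|$ neighbours. If $|A|\le\frac m2$, take $S=A$. Otherwise put $s=m-|A|+1\le\frac m2$, and let $S$ consist of $s$ right tokens with no neighbour in $A$. The neighbours of $S$ are then among the $s-1$ left tokens outside $A$.

Now fix $S$ and $T$. Given the play so far, each choice in Rule~3 is uniform on at least $3k=\frac{3m}{4}$ tokens. So it lands in $T$ with conditional probability at most $\frac{4s}{3m}\le\frac23$. The tokens choose in a fixed order, so all $12s$ choices made by $S$ land in $T$ with probability at most $\left(\frac{4s}{3m}\right)^{12s}$. Since $\binom ms\le\left(\frac{em}{s}\right)^s$, the probability that $L$ has no perfect matching is at most
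\[
2\sum_{s=1}^{m/2}\binom ms^2\left(\frac{4s}{3m}\right)^{12s}
\;\le\;2\sum_{s\ge1}\left[\left(\frac{4e}{3}\right)^2\left(\frac23\right)^{10}\right]^s
\;\le\;2\sum_{s\ge1}4^{-s}\;=\;\frac23 .
\]
This proves Lemma~\ref{l:hall} and completes the proof of Theorem~\ref{t:main}. \qed

\end{document}
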